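\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\As}{\mathcal{A}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Js}{\mathcal{J}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pol}{\mathit{Pol}}
\newcommand{\BPol}{\mathit{BPol}}
\newcommand{\Bool}{\mathit{Bool}}
\newcommand{\Ins}{\mathit{Ins}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\NL}{\textsf{NL}}
\newcommand{\PT}{\textsf{P}}
\newcommand{\PS}{\textsf{PSpace}}
\newcommand{\LS}{\textsf{LogSpace}}
\newcommand{\ET}{\textsf{EXPTime}}
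\newcommand{\inv}{^{-1}}
\newcommand{\lek}{\leqslant_k}

\title{Simple proofs for the complexity of separation\\ in concatenation hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the results of Place and Zeitoun on the cost of separating two regular languages by a language from a given class, and we give short, self-contained proofs. First, we derive their generic reduction from nondeterministic automata to monoids from one Rees matrix construction. Then, we show that over a fixed alphabet, separation is in \NL{} for level 1/2 and in \PT{} for level 1 of every finitely based concatenation hierarchy. The argument works directly on automata and does not rely on the known decidability theorems. Finally, we consider levels 3/2 and 2 of the Straubing-Th\'erien hierarchy, and prove that separation is \PS-complete for both. For level 2, this improves the original \ET{} upper bound.
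\end{abstract}

\section{Introduction}

Since Sch\"utzenberger's work on star-free languages~\cite{sch}, a class of regular languages has traditionally been studied through its membership problem. Much of the later progress on concatenation hierarchies came from a harder problem, separation: given two regular languages, does the class contain a superset of the first that avoids the second? Separation is decidable for levels 1/2, 1 and 3/2 of every hierarchy with a finite basis~\cite{pz14,pz17,place18,pz21}. Its generalization, covering, has recently led to a membership algorithm for dot-depth three~\cite{pz26}. A preprint announces decidability for all levels of the dot-depth hierarchy~\cite{all}; we do not use it, and have not compared its proofs with ours.

The complexity of separation in these hierarchies was studied by Place and Zeitoun~\cite{pz18}. The statement they call their main theorem is a generic \LS{} reduction from separation for nondeterministic automata (NFAs) to separation for monoids. With its help, they obtain upper bounds for levels 1/2 and 1 over a finite basis, and upper and lower bounds in the Straubing-Th\'erien hierarchy. We give simpler proofs of the reduction and of all these bounds.

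\begin{itemize}
\item \textbf{The generic reduction} (Theorem~\ref{thm:red}). As in~\cite{pz18}, we annotate words with tags that a separator cannot read. Our tags name states rather than transitions, so that no relabeled automaton or intermediate language is needed. The same monoid construction shows in one paragraph that the theorem applies to positive varieties. This was the longest step of the original argument.

\item \textbf{Levels 1/2 and 1} (Theorem~\ref{thm:fixed}). The proof in~\cite{pz18} imports two difficult characterizations from~\cite{pz17}, bounds the height of derivation trees by a long rewriting argument, and transfers the result to NFAs. Here, one induction gives both the characterization for level 1/2 and the height bound, directly for NFAs. Level 1 follows in about a page. We use neither factorization forests nor rating maps.

\item \textbf{The Straubing-Th\'erien hierarchy} (Theorem~\ref{thm:st}). We replace the reduction from quantified Boolean formulas by one from automata intersection, which involves no valuations and no case analysis on quantifiers. We also lower the upper bound for level 2 from \ET{} to \PS, which closes the gap left in~\cite{pz18}. To our knowledge, this bound is new.
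\end{itemize}

Many ingredients come from earlier work. The two fixpoints of Section~\ref{sec:upper} are automata versions of those in~\cite{pz14,pz17}, where alternating chains are also used. Bounding the nesting by the $\Js$-depth, and following boundedly many elements at a time, are ideas of~\cite{pz18}. Lemma~\ref{lem:align} is a form of the weak concatenation principle of~\cite{pz21}. A fixpoint on quadruples of states appears in~\cite{pz22} for bases of group languages. Our operation $\sharp$ resembles the stabilization of Leung and Simon~\cite{leung,simon94}, and our induction borrows from the usual proofs of the factorization forest theorem~\cite{simon90}. In the lower bound, the nested delimiters and the passage from level 3/2 to level 2 are adapted from~\cite{pz18}.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:red}, \ref{sec:upper} and~\ref{sec:st} prove the three theorems in the order above.

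\section{Preliminaries}\label{sec:prelim}

We recall the definitions and the classical facts that we use. See~\cite{pin,pz19} for background.

\subsection{Automata and monoids}

Binary relations are composed from left to right. An NFA over $A$ has a set of states $Q$, a transition relation $\delta_a\subseteq Q^2$ for each $a\in A$, and initial and final states. For $x=(p,p')\in Q^2$, we write $L_x$ or $L_{p,p'}$ for the set of words labeling a run from $p$ to $p'$.

A morphism $\alpha:A^*\to M$ into a finite monoid \emph{recognizes} the languages $\alpha\inv(F)$ for $F\subseteq M$. As an input, such a language is given by the multiplication table of $M$, the images of the letters, and $F$. This converts in \LS{} into an automaton with state set $M$. Hence, upper bounds for NFAs also hold for monoids.

\subsection{Classes and separation}

A \emph{class} $\Cs$ assigns a set $\Cs(A)$ of regular languages to each alphabet $A$. It is a \emph{quotienting lattice} if each $\Cs(A)$ contains $\emptyset$ and $A^*$ and is closed under union, intersection and the quotients $L\mapsto u\inv L$ and $L\mapsto Lu\inv$. Adding closure under complement gives a \emph{quotienting Boolean algebra}. A \emph{positive variety} is a quotienting lattice closed under inverse images by morphisms $A^*\to B^*$.

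A language $K$ \emph{separates} $L_1$ from $L_2$ if $L_1\subseteq K$ and $K\cap L_2=\emptyset$. The \emph{$\Cs$-separation} problem asks, given $A$ and regular $L_1,L_2\subseteq A^*$, whether some $K\in\Cs(A)$ does so. When $A$ is fixed, it is called $\Cs(A)$-separation. We always merge two input NFAs into their disjoint union $\As$, with state set $Q$. Thus, $L_j$ is accepted from a set $I_j\subseteq Q$ to a set $F_j\subseteq Q$.

\subsection{Concatenation hierarchies}

We write $\Bool(\Cs)$ for the Boolean closure of $\Cs$. The class $\Pol(\Cs)$ consists of the finite unions of languages $K_0a_1K_1\cdots a_nK_n$, where $n\geq0$, $a_i\in A$ and $K_i\in\Cs(A)$. We let $\BPol(\Cs)=\Bool(\Pol(\Cs))$. A \emph{basis} is a quotienting Boolean algebra $\Cs$, and it is \emph{finite} if every $\Cs(A)$ is. Its hierarchy is given by $\Cs[0]=\Cs$, $\Cs[n+1/2]=\Pol(\Cs[n])$ and $\Cs[n+1]=\BPol(\Cs[n])$.

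The \emph{Straubing-Th\'erien} hierarchy has basis $\ST(A)=\{\emptyset,A^*\}$. Its levels are positive varieties of star-free languages. Let $\AT$ be the class of languages in which membership of a word depends only on its set of letters. Pin and Straubing~\cite{ps} showed that
\begin{equation}\label{eq:ps}
\ST[3/2]=\Pol(\AT)\qquad\text{and}\qquad\ST[2]=\BPol(\AT).
\end{equation}

\section{From NFAs to monoids}\label{sec:red}

In this section, we prove the generic reduction and apply it to positive varieties.

\subsection{Generic theorem}

The hypotheses are those of~\cite{pz18}. Let $\EE=\{0,1\}$, assumed disjoint from the input alphabets.

\medskip\noindent\textbf{Extensions.} Let $\gamma:(A\cup\EE)^*\to A^*$ be the morphism erasing $\EE$. For $u\in\EE^*$, let $\lambda_u:A^*\to(A\cup\EE)^*$ be the morphism $a\mapsto au$. A class $\Ds$ \emph{extends} $\Cs$ if, for all $A$ and $u$, the map $\gamma\inv$ sends $\Cs(A)$ into $\Ds(A\cup\EE)$ and $\lambda_u\inv$ sends $\Ds(A\cup\EE)$ into $\Cs(A)$.

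\medskip\noindent\textbf{Taggings.} A \emph{tagging} consists of a morphism $\tau:\EE^*\to T$ into a finite monoid and a set $G\subseteq T$. It \emph{fools} $\Ds$ if the following holds for every $A$ and every morphism $\beta$ from $(A\cup\EE)^*$ to a finite monoid that recognizes only languages of $\Bool(\Ds)$: there are words $w_t\in\tau\inv(t)$, for $t\in G$, which all have the same image under $\beta$. The class $\Ds$ is \emph{smooth} if, given $k$ in unary, a tagging that fools $\Ds$ and satisfies $|G|\geq k$ can be computed in \LS.

\begin{theorem}\label{thm:red}
Let $\Cs$ and $\Ds$ be quotienting lattices, where $\Ds$ is smooth and extends $\Cs$. Then $\Cs$-separation for NFAs reduces in \LS{} to $\Ds$-separation for monoids. For each fixed $A$, the same is true of $\Cs(A)$-separation and $\Ds(A\cup\EE)$-separation.
\end{theorem}

\noindent\textbf{The sandwich construction.} Take disjoint alphabets $E$ and $A$, a morphism $\tau:E^*\to T$, a monoid $S$, and two maps $f:A\to S$ and $g:T\to S$. Equip $T\times S\times T$ with the Rees matrix product
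\[
(t_1,s,t_2)(t_3,s',t_4)=(t_1,\;s\,g(t_2t_3)\,s',\;t_4).
\]
Letting $t(t_1,s,t_2)=(tt_1,s,t_2)$ and $(t_1,s,t_2)t=(t_1,s,t_2t)$ makes the disjoint union $T\cup(T\times S\times T)$ a monoid. Extend $\tau$ to a morphism $\alpha$ on $(A\cup E)^*$ by $\alpha(a)=(1_T,f(a),1_T)$. For $n\geq1$, $a_i\in A$, $u_i\in E^*$ and $t_i=\tau(u_i)$, we have
\begin{equation}\label{eq:sand}
\alpha(u_0a_1u_1\cdots a_nu_n)=\bigl(t_0,\;f(a_1)g(t_1)f(a_2)\cdots g(t_{n-1})f(a_n),\;t_n\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Compute a tagging $(\tau,G)$ that fools $\Ds$, with $|G|>|Q|$, and rename the states so that $Q\subseteq G$. For $j=1,2$, let $L'_j$ be the set of words $u_0a_1u_1\cdots a_nu_n$, with $n\geq0$, $a_i\in A$ and $u_i\in\EE^*$, such that $\tau(u_0),\dots,\tau(u_n)$ is a run from $I_j$ to $F_j$ on $a_1\cdots a_n$. The reduction outputs $L'_1$ and $L'_2$.

\smallskip\emph{Separability is preserved.} Since $\gamma(L'_j)\subseteq L_j$, a separator $K\in\Cs(A)$ for $L_1,L_2$ yields the separator $\gamma\inv(K)$ for $L'_1,L'_2$. Conversely, let $K\in\Ds(A\cup\EE)$ separate $L'_1$ from $L'_2$. The syntactic morphism $\beta$ of $K$ recognizes only Boolean combinations of quotients of $K$, so the tagging provides words $w_t$ for $\beta$. Let $u$ be one of them. If $w=a_1\cdots a_n\in L_j$ has the accepting run $q_0,\dots,q_n$, then $u\lambda_u(w)$ has the same image under $\beta$ as $w_{q_0}a_1w_{q_1}\cdots a_nw_{q_n}\in L'_j$. Hence $\lambda_u\inv(u\inv K)\in\Cs(A)$ separates $L_1$ from $L_2$.

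\smallskip\emph{The monoid is small.} Apply the sandwich construction to the monoid $S$ of relations on $Q$, with $f(a)=\delta_a$ and $g(t)=\{(t,t)\}\cap Q^2$. By~\eqref{eq:sand}, $\alpha$ recognizes $L'_j$: the accepting elements are those of $I_j\cap F_j$ and the triples $(p,R,q)$ with $(p,q)\in R\cap(I_j\times F_j)$.

Let $\Fs$ consist of $\emptyset$ and of the rows and columns of the relations $\delta_a$, seen as subsets of $Q$. Let $\Rs$ consist of the $\delta_a$ and of the rectangles $X\times Y$ with $X,Y\in\Fs$. All rows and columns of members of $\Rs$ are in $\Fs$. Moreover, $R\,g(t)\,R'$ is empty for $t\notin Q$, and otherwise
\[
R\,g(t)\,R'=(\text{column $t$ of $R$})\times(\text{row $t$ of $R'$}).
\]
Thus $T\cup(T\times\Rs\times T)$ is a submonoid containing the image of $\alpha$. It has polynomial size, as $|\Fs|\leq2|A||Q|+1$. Members of $\Rs$ have names of logarithmic length and can be compared entry by entry, so the multiplication table is computable in \LS.
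\end{proof}

\subsection{Application to positive varieties}

A positive variety clearly extends itself, so only smoothness has to be checked. Our tags count the blocks that belong to a language which the class cannot define.

\begin{corollary}\label{cor:var}
Let $\Cs$ be a positive variety such that $\Bool(\Cs)$ omits some regular language. Then $\Cs$ is smooth. Hence, $\Cs$-separation for NFAs reduces in \LS{} to $\Cs$-separation for monoids.
\end{corollary}

\begin{proof}
Fix a morphism $\rho:D^*\to M$ into a finite monoid and a language $H=\rho\inv(X)$ outside $\Bool(\Cs)$. Given $k\geq1$, apply the sandwich construction to $\rho$ and a new letter $\#$, with $S=(\ZZ/k\ZZ,+)$, $f(\#)=0$, and $g$ the indicator function of $X$. The resulting morphism $\sigma$ sends $\#x_1\#\cdots x_k\#$, where $x_j\in D^*$, to $(1,i,1)$, where $i$ counts modulo $k$ the $x_j$ in $H$.

To pass to $\EE$, write $D\cup\{\#\}=\{b_0,\dots,b_{m-1}\}$ and let $c$ be the morphism $b_i\mapsto0^i1$. Apply the construction again, to the length morphism $0^*\to\ZZ/m\ZZ$ and the letter $1$, with $f(1)=\sigma(\varepsilon)$ and $g(i)=\sigma(b_i)$. We get a morphism $\tau$ on $\EE^*$ with $\tau(1c(w))=(0,\sigma(w),0)$. Its monoid has size $O(k)$ and is computable in \LS. Let $G$ consist of the $k$ elements $(0,(1,i,1),0)$.

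Suppose that $\beta$ recognizes only languages of $\Bool(\Cs)$. By closure under inverse images, the restriction of $\beta\circ c$ to $D^*$ does not recognize $H$. So $\beta(c(x))=\beta(c(y))$ for some $x\in H$ and $y\in D^*\setminus H$. The words $1c\bigl(\#(x\#)^i(y\#)^{k-i}\bigr)$, for $0\leq i<k$, have the same image under $\beta$, and $\tau$ maps them onto $G$.
\end{proof}

\section{Upper bounds for levels 1/2 and 1 over a finite basis}\label{sec:upper}

This section proves the following theorem. It does not depend on Section~\ref{sec:red}.

\begin{theorem}\label{thm:fixed}
Let $\Cs$ be a finite basis and $A$ an alphabet. For NFAs and for monoids, $\Cs[1/2](A)$-separation is in \NL{} and $\Cs[1](A)$-separation is in \PT.
\end{theorem}

Since $\Cs$ is a finite basis, $\Cs(A)$ is the set of languages recognized by some surjective morphism $\eta:A^*\to N$ onto a finite monoid. We call $\eta(u)$ the \emph{type} of $u$. The \emph{depth} of $s\in N$ is the largest $j$ for which there is a chain $Ns_1N\subsetneq\dots\subsetneq Ns_jN$ with $s_1=s$. We let $h$ be the largest depth, that is, the $\Js$-depth of $N$.

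\subsection{Monomials}

A \emph{monomial of degree $n$} is an expression $P=\eta\inv(s_0)a_1\eta\inv(s_1)\cdots a_n\eta\inv(s_n)$. All its words have the same type, and $\Pol(\Cs)(A)$ consists of the finite unions of monomials. Marking $n$ positions of a word $u$ defines a monomial of degree $n$ containing $u$: keep the marked letters and the types of the gaps. Every monomial containing $u$ arises in this way, and marking more positions can only shrink the monomial.

Write $u\lek v$ if every monomial of degree at most $k$ that contains $u$ also contains $v$. Write $u\equiv_kv$ if moreover $v\lek u$. The preorder $\lek$ only relates words of equal type. It is compatible with concatenation, since a marking of $uu'$ splits into markings of $u$ and $u'$. The equivalence $\equiv_k$ has finite index, and a language is in $\BPol(\Cs)$ exactly when it is a union of $\equiv_k$-classes for some $k$. Finite index also implies that \emph{every long enough $\lek$-chain has two consecutive terms that are $\equiv_k$-equivalent}.

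\begin{lemma}\label{lem:pump}
If $e=\eta(u)$ is idempotent and $e\eta(w)e=e$, then $u^{k+1}\lek u^{k+1}wu^{k+1}$.
\end{lemma}

\begin{proof}
With at most $k$ marks in $u^{k+1}$, some copy of $u$ is unmarked. The right-hand side is obtained by replacing this copy with a word $u^iwu^j$, where $i,j\geq1$, which also has type $e$.
\end{proof}

For $P$ as above, a \emph{$P$-factorization} is a factorization $u_0a_1u_1\cdots a_nu_n$ with $\eta(u_i)=s_i$ for all $i$.

\begin{lemma}\label{lem:align}
For all $k$ and $d$, there is an $\ell$ with the following property. If $u\equiv_\ell v$ and $u$ belongs to a monomial $P$ of degree at most $d$, then $u$ and $v$ have $P$-factorizations such that $u_i\equiv_kv_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $c$ be the number of monomials of degree at most $k$, and let $\ell=d+(d+1)kc$. Among the finitely many $P$-factorizations of $u$ and of $v$, choose one that is maximal for the componentwise preorder $\lek$. By symmetry, say it is $u=u_0a_1\cdots a_nu_n$. Mark the letters $a_i$. For each $i$ and each monomial of degree at most $k$ containing $u_i$, also mark positions of $u_i$ that define this monomial. There are at most $\ell$ marks, so $v$ belongs to the resulting monomial. This gives $v=v_0a_1\cdots a_nv_n$ with $u_i\lek v_i$ for all $i$. This is a $P$-factorization, and maximality yields $u_i\equiv_kv_i$.
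\end{proof}

\subsection{The common sub-procedure}

Both algorithms compare the input automaton $\As$ with a second automaton, which can read a letter or skip a factor of a given type.

\medskip\noindent\textbf{Targets.} A \emph{target} is a finite set $Z$ with relations $\theta_a\subseteq Z^2$ for $a\in A$ and $\theta_s\subseteq Z^2$ for $s\in N$. For a monomial $P$ as above, let $\theta(P)=\theta_{s_0}\theta_{a_1}\theta_{s_1}\cdots\theta_{a_n}\theta_{s_n}$. The target is \emph{closed} if $\theta_1$ is reflexive, $\theta_a\subseteq\theta_{\eta(a)}$ and $\theta_s\theta_t\subseteq\theta_{st}$ for all $a,s,t$. A family of languages $(K_{z,z'})_{z,z'\in Z}$ \emph{realizes} the target if:
\begin{itemize}
\item $K_{z,z'}K_{z',z''}\subseteq K_{z,z''}$ for all $z,z',z''$;
\item $K_{z,z'}$ contains the letter $a$ whenever $(z,z')\in\theta_a$;
\item $K_{z,z'}$ contains a word of type $s$ whenever $(z,z')\in\theta_s$.
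\end{itemize}

\noindent\textbf{Labels.} A \emph{label} of type $s\in N$ is a tuple $(p,s,R,p')$ with $p,p'\in Q$ and $R\subseteq Z^2$. Labels with matching states are multiplied by $(p,s,R,p')(p',t,R',p'')=(p,st,RR',p'')$. The \emph{basic} labels are $(p,\eta(a),\theta_a,p')$ for $(p,p')\in\delta_a$, and $(p,1,\theta_1,p)$ for $p\in Q$. When $\lambda=(p,e,R,p)$ and $e$ is idempotent, we define
\[
\lambda^\sharp=\bigl(p,\;e,\;\{(z,z')\in\theta_e\mid(z,z)\in R\text{ and }(z',z')\in R\},\;p\bigr).
\]
Let $\Lambda_0$ be the set of nonempty products of basic labels. Let $\Lambda_{i+1}$ be the set of nonempty products of basic labels and labels $\lambda^\sharp$ with $\lambda\in\Lambda_i$. These sets increase with $i$, and we put $\Lambda=\Lambda_h$.

We need three properties of $\Lambda$. The first is the only one that takes work, and its proof is given in Section~\ref{sec:compl}.

\begin{proposition}[Completeness]\label{prop:compl}
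For every closed target, there is a $d$ such that the following holds. For each $u\in L_{p,p'}$, there are a monomial $P$ of degree at most $d$ containing $u$ and a label $(p,\eta(u),R,p')\in\Lambda$ with $\theta(P)\subseteq R$.
\end{proposition}

\begin{proposition}[Soundness]\label{prop:sound}
Let $(K_{z,z'})$ realize the target, let $(p,s,R,p')\in\Lambda$ and let $k\geq0$. There is a word $u\in L_{p,p'}$ of type $s$ such that, for each $(z,z')\in R$, some $v\in K_{z,z'}$ satisfies $u\lek v$.
\end{proposition}

\begin{proof}
We use induction on the construction of the label. For basic labels, take $u=a$ or $u=\varepsilon$, noting that $\varepsilon\lek v$ for every $v$ of type $1$. For products, concatenate. If $u$ works for $\lambda=(p,e,R,p)$, then $u^{k+1}$ works for $\lambda^\sharp$. Indeed, for a pair $(z,z')$ of $\lambda^\sharp$, there are $v\in K_{z,z}$ and $v'\in K_{z',z'}$ with $u\lek v$ and $u\lek v'$, and there is $w\in K_{z,z'}$ of type $e$. Lemma~\ref{lem:pump} gives
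\[
u^{k+1}\lek u^{k+1}wu^{k+1}\lek v^{k+1}w(v')^{k+1}\in K_{z,z'}.\qedhere
\]
\end{proof}

\begin{proposition}[Cost]\label{prop:cost}
Given $p,s,p',z,z'$, one can test whether $\Lambda$ contains a label $(p,s,R,p')$ with $(z,z')\in R$ in nondeterministic space $O\bigl(h\cdot\min(2^h,|Z|)\cdot\log(|A|+|N|+|Q|+|Z|)\bigr)$, plus the space needed to verify that a pair belongs to a relation of the target.
\end{proposition}

\begin{proof}
We test more generally whether $\Lambda_i$ contains a label $(p,s,R,p')$ with $Y\subseteq R$, for a given set $Y\subseteq Z^2$. We store a state of $\As$, a type, and one pebble in $Z$ for each pair of $Y$. They must be led from $p$ to $p'$, from $1$ to $s$, and from the first to the second component of the pair, respectively. We guess the factors of the product one at a time. For each of them, we guess its type $t$, its end state, and a move for every pebble. A basic factor is checked directly. For a factor $\lambda^\sharp$, allowed when $i\geq1$, we check that $t$ is idempotent, that the current state $q$ is unchanged, and that all moves are in $\theta_t$. We then test recursively for a label $(q,t,R',q)\in\Lambda_{i-1}$ such that $(y,y)\in R'$ for each endpoint $y$ of a move.

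Starting from $i=h$ and one pebble, each call at most doubles the number of pebbles, and no call has more than $|Z|$ of them.
\end{proof}

\subsection{Applications}

\noindent\textbf{Level 1/2.} Take the target with $Z=Q$, $\theta_a=\delta_a$, and $\theta_s=\{x\in Q^2\mid L_x\text{ contains a word of type }s\}$. It is closed, and the languages $L_x$ realize it.

\begin{proposition}\label{prop:pol}
For this target, $L_1$ is not $\Pol(\Cs)$-separable from $L_2$ if and only if there is a label $(p,s,R,p')\in\Lambda$ such that $(p,p')\in I_1\times F_1$ and $R$ meets $I_2\times F_2$.
\end{proposition}

\begin{proof}
Given such a label, Proposition~\ref{prop:sound} yields, for every $k$, words $u\in L_1$ and $v\in L_2$ with $u\lek v$. So no finite union of monomials is a separator. If there is no such label, take for each $u\in L_1$ the monomial $P$ given by Proposition~\ref{prop:compl}. If $P$ meets $L_x$, then $x\in\theta(P)\subseteq R$. Hence $P$ avoids $L_2$. These monomials have bounded degree, so there are finitely many, and their union is a separator.
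\end{proof}

Membership in $\theta_s$ is verified by guessing a run. When $A$ is fixed, $N$ and $h$ are constants, so Proposition~\ref{prop:cost} puts non-separability in \NL. As \NL{} is closed under complement, the first half of Theorem~\ref{thm:fixed} follows.

\medskip\noindent\textbf{Level 1.} Say that a triple $(x,s,y)\in Q^2\times N\times Q^2$ is \emph{$k$-witnessed} if there are words $u\in L_x$ and $v\in L_y$ of type $s$ with $u\equiv_kv$. Let $\Ins$ be the set of triples that are $k$-witnessed for all $k$. There are finitely many triples and $\equiv_{k+1}$ refines $\equiv_k$. So for large $k$, every $k$-witnessed triple is in $\Ins$. Consequently, $L_1$ is not $\BPol(\Cs)$-separable from $L_2$ if and only if $\Ins$ meets $(I_1\times F_1)\times N\times(I_2\times F_2)$. It remains to compute $\Ins$.

For $x=(p,p')$ and $y=(q,q')$, write $x\otimes y=((p,q),(p',q'))$. A set $S$ of triples defines a target on $Z=Q^2$ by
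\[
\theta_a=\{x\otimes y\mid x,y\in\delta_a\},\qquad\theta_s=\{x\otimes y\mid(x,s,y)\in S\}.
\]
Let $\Phi(S)$ be the set of triples $(x,s,y)$, with $x=(p,p')$, such that the set $\Lambda$ of this target contains a label $(p,s,R,p')$ with $y\otimes x\in R$. Note that $x$ and $y$ are swapped. The map $\Phi$ is monotone.

\begin{proposition}\label{prop:bpol}
We have $\Ins\subseteq\Phi(\Ins)$, and $S\subseteq\Phi(S)$ implies $S\subseteq\Ins$. Hence $\Ins$ is the greatest fixpoint of $\Phi$.
\end{proposition}

\begin{proof}
The target of $\Ins$ is closed, because each $\equiv_k$ is a congruence. Take $d$ from Proposition~\ref{prop:compl}, take $k$ such that all $k$-witnessed triples are in $\Ins$, and take $\ell$ from Lemma~\ref{lem:align}. Let $(x,s,y)\in\Ins$, with witnesses $u\equiv_\ell v$. Proposition~\ref{prop:compl} gives $P$ and $R$ for $u\in L_x$, and Lemma~\ref{lem:align} gives $P$-factorizations with $u_i\equiv_kv_i$. Split the runs of $u$ and $v$ along them, so that $u_i\in L_{x_i}$ and $v_i\in L_{y_i}$. Each $(y_i,\eta(u_i),x_i)$ is in $\Ins$, and between these factors the two runs read the same letters. Hence $y\otimes x\in\theta(P)\subseteq R$, and $(x,s,y)\in\Phi(\Ins)$.

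Now let $S\subseteq\Phi(S)$, and fix any $k$. Define
\[
K^0_{x\otimes y}=A^*,\qquad K^{n+1}_{x\otimes y}=\{u\in L_x\mid u\lek v\text{ for some }v\in K^n_{y\otimes x}\}.
\]
We show that each family $K^n$ realizes the target of $S$. For $n=0$, this holds because $\eta$ is surjective. The conditions on products and letters pass from $K^n$ to $K^{n+1}$, since $\lek$ is reflexive and compatible with concatenation. For the last condition, let $(x,s,y)\in S\subseteq\Phi(S)$. Proposition~\ref{prop:sound}, applied to $K^n$, gives a word of type $s$ in $K^{n+1}_{x\otimes y}$, as required.

Thus, for $(x,s,y)\in S$, there are arbitrarily long $\lek$-chains of words of type $s$ that alternate between $L_x$ and $L_y$. In a long one, two consecutive terms are equivalent, so $(x,s,y)$ is $k$-witnessed.
\end{proof}

Iterating $\Phi$ from the set of all triples reaches $\Ins$ within $|Q|^4|N|$ steps. When $A$ is fixed, each step takes polynomial time by Proposition~\ref{prop:cost}. This proves the second half of Theorem~\ref{thm:fixed}.

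\subsection{Proof of Proposition~\ref{prop:compl}}\label{sec:compl}

Fix a closed target. By an immediate induction, every label $(p,s,R,p')\in\Lambda$ satisfies $R\subseteq\theta_s$. In this proof, each word comes with a fixed run of $\As$, which its factors inherit.

A \emph{cut} of degree $n\geq0$ of a word $u$ is a factorization $u=u_1a_1\cdots u_na_n$ with $a_i\in A$. Its \emph{relation} is $\theta_{\eta(u_1)}\theta_{a_1}\cdots\theta_{\eta(u_n)}\theta_{a_n}$, which is the identity if $n=0$. A word $u$ read from $p$ to $p'$ is \emph{$(j,d)$-covered} by a label $(p,\eta(u),R,p')\in\Lambda_j$ if it has a cut of degree at most $d$ whose relation is contained in $R$. The empty word is $(0,0)$-covered and letters are $(0,1)$-covered. Covers can be concatenated: the labels multiply and the degrees add up.

Let the depth of a nonempty word be that of its type, and give $\varepsilon$ depth $0$. A factor of $u$ has depth at most that of $u$. We prove the following by induction on $j\leq h$:
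\begin{center}
\emph{there is a $d_j$ such that all words of depth at most $j$ are $(j,d_j)$-covered.}
\end{center}
The case $j=h$ gives the proposition: take the monomial $P=\eta\inv(\eta(u_1))a_1\cdots a_n\eta\inv(1)$ defined by the cut, and multiply the label by $(p',1,\theta_1,p')$.

The case $j=0$ is clear. Let $j\geq1$, and let $u$ have depth at most $j$. Removing the shortest prefix of depth $j$ as long as there is one, we write $u=v_1\cdots v_nv$, where $v$ has depth less than $j$. Each $v_i$ is a word of depth less than $j$ followed by a letter. So all these pieces are $(j-1,d_{j-1}+1)$-covered, and we fix a covering label for each.

There are finitely many labels. By Ramsey's theorem, there is an $r$, independent of $u$, such that any $r$ consecutive pieces $v_i$ include a nonempty group of consecutive pieces whose labels have an idempotent product. Scanning from left to right, we can therefore write
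\[
u=w_0c_1w_1\cdots c_mw_m,
\]
where each factor consists of at most $r$ pieces, and each $c_i$ is such a group. All these factors are $(j-1,D)$-covered, for $D=r(d_{j-1}+1)$. Each $c_i$ has depth $j$ and its covering label $\lambda_i$ is idempotent. The \emph{key} of $c_i$ is the pair $(\lambda_i,\eta(w_0c_1\cdots w_{i-1}c_i))$.

\begin{claim}
If $c_i$ and $c_{i'}$ have the same key, with $i<i'$, then the factor $c_iwc_{i'}$ of $u$ that they span is $(j,2D+1)$-covered.
\end{claim}

The claim finishes the induction. Group $c_1$ with everything up to the last $c_i$ that has the same key, possibly $c_1$ itself. Then start again from $c_{i+1}$. If $\kappa$ is the number of possible keys, this makes at most $\kappa$ groups. So $u$ is a product of at most $2\kappa+1$ words that are $(j,2D+1)$-covered, and we take $d_j=(2\kappa+1)(2D+1)$.

\begin{proof}[Proof of the claim]
Let $(\lambda,s)$ be the common key, with $\lambda=(p,e,E,p)$. We show that the label $\lambda\lambda^\sharp\lambda\in\Lambda_j$ covers $c_iwc_{i'}$, which is read from $p$ to $p$.

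We first check the type. We have $s\in Ne$, and both $s$ and $e$ have depth $j$, so $NsN=NeN$. Since finite monoids are stable, this implies $e=ts$ for some $t\in N$. Equality of the keys gives $s\eta(w)e=s$. Multiplying on the left by $t$, we get $e\eta(w)e=e$.

Now keep the cuts of $c_i$ and $c_{i'}$, and cut $w$ only at its last letter, if it has one. This cut has degree at most $2D+1$. As the target is closed, its relation is contained in $E\theta_{\eta(w)}E$. Suppose that $z_0\mathrel{E}z_1\mathrel{\theta_{\eta(w)}}z_2\mathrel{E}z_3$. Since $E=E^{|Z|}$, some $E$-path from $z_0$ to $z_1$ repeats a vertex $z$. Transitivity gives $z_0\mathrel{E}z\mathrel{E}z\mathrel{E}z_1$. Likewise, $z_2\mathrel{E}z'\mathrel{E}z'\mathrel{E}z_3$ for some $z'$. Then
\[
(z,z')\in E\theta_{\eta(w)}E\subseteq\theta_e\theta_{\eta(w)}\theta_e\subseteq\theta_e.
\]
So $(z,z')$ is a pair of $\lambda^\sharp$, and $(z_0,z_3)$ is a pair of $\lambda\lambda^\sharp\lambda$.
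\end{proof}

\section{The Straubing-Th\'erien hierarchy}\label{sec:st}

We now let the alphabet vary with the input.

\begin{theorem}\label{thm:st}
For NFAs and for monoids, both $\ST[3/2]$-separation and $\ST[2]$-separation are \PS-complete.
\end{theorem}

By~\eqref{eq:ps}, we may use Section~\ref{sec:upper} with the basis $\AT$. The type of a word is then its set of letters, $N=(2^A,\cup)$ and $h=|A|+1$.

\subsection{The upper bounds}

For both kinds of targets, the bound of Proposition~\ref{prop:cost} is polynomial in $|A|$ and $|Q|$. Level 3/2 is therefore in \PS, by Proposition~\ref{prop:pol} and Savitch's theorem.

For level 2, the set $\Ins$ may be exponentially large. However, for $C\subseteq A$, the set $\Ins_C$ of its triples of type $C$ has at most $|Q|^4$ elements. A label of type $C$ is built only from labels whose types are subsets of $C$. Hence the test for $(x,C,y)\in\Phi(S)$ need only consult the triples of $S$ with such types. For a set $X$ of triples of type $C$, let
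\[
\Phi_C(X)=\Bigl\{\text{triples of type $C$ in }\Phi\Bigl(X\cup\bigcup_{C'\subsetneq C}\Ins_{C'}\Bigr)\Bigr\}.
\]
Then $\Ins_C$ is a fixpoint of $\Phi_C$. It is the greatest one: if $X=\Phi_C(X)$, then $\Ins\cup X\subseteq\Phi(\Ins\cup X)$, so $X\subseteq\Ins$ by Proposition~\ref{prop:bpol}.

We compute $\Ins_C$ by iterating $\Phi_C$ from the set of all triples of type $C$, storing only the current and next iterates. By Savitch's theorem, each test runs in deterministic polynomial space, with queries to the sets $\Ins_{C'}$ for $C'\subsetneq C$. We answer each query by recomputing $\Ins_{C'}$ recursively. The recursion has depth at most $|A|+1$, and each call uses polynomial space. Running through all $C\subseteq A$ decides separation in \PS.

\subsection{The lower bound}

One reduction serves for both levels. We start from Kozen's theorem~\cite{kozen}: it is \PS-complete to decide whether given deterministic automata $\As_1,\dots,\As_m$ accept a common word. By prefixing a new letter, we may assume that none accepts $\varepsilon$.

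\begin{proposition}\label{prop:hard}
From $\As_1,\dots,\As_m$, one can compute in \LS{} NFAs for two languages $U$ and $V$ with the following properties. If the $\As_i$ accept no common word, then $U$ is $\Pol(\AT)$-separable from $V$. Otherwise, $U$ is not even $\BPol(\AT)$-separable from $V$.
\end{proposition}

As \PS{} is closed under complement, this gives both lower bounds for NFAs, and Corollary~\ref{cor:var} transfers them to monoids. It remains to prove the proposition. Note that enlarging the alphabet changes neither the monomials containing a given word nor the relation $\lek$ between given words.

\medskip\noindent\textbf{Encoding runs.} We first move to languages whose complements are in $\Pol(\AT)$; see~\cite{arrighi} for related results on intersection. Let $A$ be the disjoint union of the transition sets $\Delta_1,\dots,\Delta_m$ of the automata, and let $n=m+1$. For $i\leq m$, let $K_i\subseteq A^*$ be the set of words whose projection on $\Delta_i$ is an accepting run of $\As_i$. Let $K_n$ be the set of nonempty sequences of rounds, where a round is a word of $\Delta_1\cdots\Delta_m$ whose transitions all read the same letter. The automata accept a common word if and only if $K_1\cap\dots\cap K_n\neq\emptyset$.

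Each $K_i$ asks that the projection on some $\Delta\subseteq A$ be nonempty, and restricts its first letter, its last letter and its pairs of adjacent letters. So $K_i$ has a deterministic automaton with $O(|A|)$ states. With $C=A\setminus\Delta$, its complement is a union of languages of the forms $C^*$, $C^*aA^*$, $A^*aC^*$ and $A^*aC^*bA^*$. Hence $A^*\setminus K_i\in\Pol(\AT)$.

\medskip\noindent\textbf{Construction of $U_i$ and $V_i$.} Add two brackets $\langle$ and $\rangle$ and letters $\#_1,\dots,\#_n$. Let $B_i=A\cup\{\langle,\rangle,\#_1,\dots,\#_i\}$ and $B=B_n$. Let $W_i\subseteq B^*$ be the set of words with no factor in $\langle(A^*\setminus K_i)\rangle$. This language is closed under taking factors, and it also has an automaton with $O(|A|)$ states. Define $U_i,V_i\subseteq B_i^+$ by $U_0=V_0=\langle A^*\rangle$ and
\[
U_i=\#_i(U_{i-1}\#_i)^+,\qquad V_i=\#_i(V_{i-1}\#_i)^+\;\#_i\bigl((W_i\cap B_{i-1}^*)\#_i\bigr)^+.
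\]
Each step uses the previous automaton once, and adds a constant number of states and at most one automaton for $W_i\cap B_{i-1}^*$. So NFAs for $U_n$ and $V_n$ can be written in \LS.

\begin{lemma}\label{lem:hard}
If $K_1\cap\dots\cap K_n\neq\emptyset$, then for every $k$ there are $u\in U_n$ and $v\in V_n$ with $u\lek v$. Otherwise, $U_n$ is $\Pol(\AT)$-separable from $V_n$.
\end{lemma}

\begin{proof}
Let $w$ belong to every $K_i$. Put $u_0=v_0=\langle w\rangle$ and
\[
u_i=\#_i(u_{i-1}\#_i)^{k+1},\qquad v_i=\#_i(v_{i-1}\#_i)^{k+1}\#_i(u_{i-1}\#_i)^{k+1}.
\]
As $u_{i-1}\in W_i$, we have $u_i\in U_i$ and $v_i\in V_i$. Lemma~\ref{lem:pump} and induction give $u_i\lek v_i$.

Now assume that the intersection is empty. We show by induction on $i$ that the language $U'_i=U_i\cap W_{i+1}\cap\dots\cap W_n$ is separable from $V_i$. The case $i=n$ is the lemma, and $U'_0$ is empty. Let $P\in\Pol(\AT)$ separate $U'_{i-1}$ from $V_{i-1}$. By discarding monomials, we may assume that $P\subseteq B_{i-1}^+$. Let
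\[
X=B_{i-1}^*\setminus W_i=B_{i-1}^*\langle(A^*\setminus K_i)\rangle B_{i-1}^*.
\]
We claim that the following language of $\Pol(\AT)$ separates $U'_i$ from $V_i$:
\[
\#_iP\#_iB^*\;\cup\;B^*\#_iX\#_iP\#_iB^*\;\cup\;B^*\#_iX\#_i.
\]
Call \emph{segments} the factors between consecutive letters $\#_i$. A word of $U_i\cup V_i$ is in this language exactly when its first segment is in $P$, or a segment in $X$ is followed by one in $P$, or its last segment is in $X$.

In a word of $U'_i$, each segment outside $X$ belongs to $U'_{i-1}\subseteq P$. So one of the three cases occurs: consider the last segment in $X$, if there is one. A word of $V_i$ consists of segments outside $P$, then an empty segment, which is in neither $P$ nor $X$, and then segments outside $X$. So none of the three cases occurs.
\end{proof}

\noindent\textbf{Construction of $U$ and $V$.} With two more letters, let $B'=B\cup\{\#,\$\}$ and
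\[
U=B'^*\#U_n\#B'^*,\qquad V=\#\bigl((V_n\cup B^*\$)\#\bigr)^*.
\]
If $P\subseteq B^*$ separates $U_n$ from $V_n$, then $B'^*\#P\#B'^*$ separates $U$ from $V$. By Lemma~\ref{lem:hard}, this settles the case where there is no common word.

Otherwise, fix $k$ and take $u\lek v$ from Lemma~\ref{lem:hard}. Let $z=(u\$\#)^{k+1}$ and $y=v\#z$. Lemma~\ref{lem:pump} gives $z\lek zu\#z$. Hence, for all $j\geq1$,
\[
\#y^j\;\lek\;\#y^ju\#z\;\lek\;\#y^{j+1}.
\]
This infinite chain alternates between $V$ and $U$, so some word of $U$ is $\equiv_k$-equivalent to a word of $V$. As $k$ is arbitrary, $U$ is not $\BPol(\AT)$-separable from $V$. This proves Proposition~\ref{prop:hard} and Theorem~\ref{thm:st}.

\section{Conclusion}

We have reproved the generic reduction and the complexity bounds of~\cite{pz18}, and settled the complexity of $\ST[2]$-separation. The reduction rests on the fact that naming one intermediate state turns a product of relations into a rectangle. The upper bounds all rest on Proposition~\ref{prop:compl}, which holds for arbitrary closed targets and can therefore be reused inside a greatest fixpoint. It would be interesting to know whether a suitable target also handles level 3/2 over a finite basis, where separation is decidable by~\cite{place18}.

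\begin{thebibliography}{99}\small

\bibitem{arrighi} E.~Arrighi, H.~Fernau, S.~Hoffmann, M.~Holzer, I.~Jecker, M.~de Oliveira Oliveira and P.~Wolf. On the complexity of intersection non-emptiness for star-free language classes. arXiv:2110.01279, 2021.

\bibitem{all} \emph{Every level of the dot-depth hierarchy is decidable}. Preprint, arXiv:2612.46894.

\bibitem{kozen} D.~Kozen. Lower bounds for natural proof systems. In \emph{FOCS}, 1977.

\bibitem{leung} H.~Leung. Limitedness theorem on finite automata with distance functions: an algebraic proof. \emph{Theoret. Comput. Sci.} 81, 1991.

\bibitem{pin} J.-\'E.~Pin. \emph{Mathematical Foundations of Automata Theory}. Lecture notes.

\bibitem{ps} J.-\'E.~Pin and H.~Straubing. Monoids of upper triangular Boolean matrices. In \emph{Semigroups (Szeged, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 39, 1985.

\bibitem{place18} T.~Place. Separating regular languages with two quantifier alternations. \emph{Log. Methods Comput. Sci.} 14(4:16), 2018.

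\bibitem{pz14} T.~Place and M.~Zeitoun. Going higher in the first-order quantifier alternation hierarchy on words. In \emph{ICALP}, 2014.

\bibitem{pz17} T.~Place and M.~Zeitoun. Separation for dot-depth two. In \emph{LICS}, 2017.

\bibitem{pz18} T.~Place and M.~Zeitoun. The complexity of separation for levels in concatenation hierarchies. In \emph{FSTTCS}, LIPIcs 122, article 47, 2018. arXiv:1810.09287.

\bibitem{pz19} T.~Place and M.~Zeitoun. Generic results for concatenation hierarchies. \emph{Theory Comput. Syst.} 63, 2019.

\bibitem{pz21} T.~Place and M.~Zeitoun. Separation for dot-depth two. \emph{Log. Methods Comput. Sci.} 17(3:24), 2021. arXiv:1901.03361.

\bibitem{pz22} T.~Place and M.~Zeitoun. A generic polynomial time approach to separation by first-order logic without quantifier alternation. arXiv:2210.00946, 2022.

\bibitem{pz26} T.~Place and M.~Zeitoun. A generic characterization of Boolean polynomial closure and application to the dot-depth hierarchy. arXiv:2612.08408, 2026.

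\bibitem{sch} M.-P.~Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Information and Control} 8, 1965.

\bibitem{simon90} I.~Simon. Factorization forests of finite height. \emph{Theoret. Comput. Sci.} 72, 1990.

\bibitem{simon94} I.~Simon. On semigroups of matrices over the tropical semiring. \emph{RAIRO Inform. Th\'eor. Appl.} 28, 1994.

\end{thebibliography}

\end{document}
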